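# An optimal bound on current fluctuations in periodically driven systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a nonequilibrium stationary state, current fluctuations are constrained by the entropy production. Under periodic driving this constraint is lost. The known parabolic bound on large deviations then involves an auxiliary rate, which depends on the full time-resolved dynamics and diverges for pumps with blocked links. We obtain a global bound that needs no such rate. It holds for any current with integer increments, any network and any periodic protocol, and it depends only on the number of states $\Omega$ and the average current per period. The associated bound on the variance is piecewise cubic and vanishes exactly at the fractions with denominator below $\Omega$. Both bounds are optimal, since molecular pumps on a ring approach them. Unless the average current per period is within $1/(\Omega-1)$ of an integer, they do so with arbitrarily small entropy production. The proof converts current fluctuations into an eigenvalue of a large stochastic matrix, to which a theorem of Karpelevič applies.

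## 1. Introduction

The output of a small machine, such as an enzyme or an electron pump, fluctuates. One aim of stochastic thermodynamics [1] is to identify the resources needed to make these fluctuations small.

Two such resources are known for stationary states. The first is the entropy production $\sigma$. A current with average $\mathcal J$ and diffusion coefficient $D$ obeys the thermodynamic uncertainty relation $D\ge \mathcal J^2/\sigma$ [2], which follows from a parabolic bound on large deviations [3,4]. The second is the number of states $\Omega$. For currents that count events, $2D\ge|\mathcal J|/\Omega$ [5,6].

Both inequalities fail under periodic driving [7]. Barato, Chetrite, Faggionato and Gabrielli [8] restored the parabolic bound by replacing $\sigma$ with an auxiliary rate $\sigma^*$, and further auxiliary rates were introduced in [9,10]. These rates require knowledge of the dynamics on every link at every time. Bounds with the true entropy production are known for time-symmetric protocols [11]. For general protocols they are known if the current is replaced by a combination that includes its response to the driving frequency [12]. The approach through response has been extended in [13–15].

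In this paper we determine the best possible bound in terms of the average current, the period and the number of states. It improves on the main result of [8] in three respects.

- It contains no auxiliary rate.
- It is optimal for the whole rate function.
- It becomes exact on a family of pumps for which the bounds of [8,9,12] become void.

The price is that the increments must be integers, as they are in all three case studies of [8].

The closest earlier result concerns discrete-time counters that are reset after each tick. Their minimal variance is known from the theory of discrete phase-type distributions [16] and from work on clocks [17,18]. Our result allows backward steps and arbitrary correlations between counted events. It also shows that small noise forces the current per period to be nearly rational. This complements the quantization of pumped currents in the adiabatic low-temperature limit [19].

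Section 2 sets the notation. The results are stated and discussed in Sec. 3 and proved in Sec. 4. Section 5 concludes, and Appendix A treats stochastic protocols.

## 2. Mathematical preliminaries and physical models

### 2.1. Time-periodic Markov processes and currents

Consider a Markov jump process with $\Omega\ge2$ states and bounded measurable rates $w_{ij}(t)$ of period $\tau$. We assume that the transitions with $\int_0^\tau w_{ij}\,dt>0$ form a strongly connected graph. Rates may vanish during part of the period, and several channels may connect the same two states.

A jump from $i$ to $j$ at time $t$ adds $\alpha_{ij}(t)$ to a counter. These increments are bounded, measurable, periodic and integer valued. For a current they are antisymmetric, but the bounds do not require this. If $X_n$ is the count after $n$ periods, the mean and variance per period are

$$
\nu\equiv\mathcal J\tau=\lim_{n\to\infty}\frac{\langle X_n\rangle}{n},\qquad
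\chi\equiv2D\tau=\lim_{n\to\infty}\frac{\operatorname{Var}X_n}{n}.\tag{1}
$$

Let $\pi_i(t)$ be the periodic distribution, $\mathcal J_{ij}=\pi_iw_{ij}-\pi_jw_{ji}$ and $T_{ij}=\pi_iw_{ij}+\pi_jw_{ji}$. The entropy production is

$$
\sigma=\frac1\tau\int_0^\tau dt\sum_{i<j}\mathcal J_{ij}\ln\frac{\pi_iw_{ij}}{\pi_jw_{ji}}.\tag{2}
$$

### 2.2. Large deviations and known bounds

Let $\mathcal L_t(z)$ have off-diagonal entries $w_{ij}(t)e^{z\alpha_{ij}(t)}$ and diagonal entries $-\sum_jw_{ij}(t)$. Let $M(z)$ be the solution at time $\tau$ of $\dot M=M\mathcal L_t(z)$ that starts from the identity. For real $z$ this matrix is nonnegative and irreducible, with positive diagonal. Its Perron root $e^{\Lambda(z)}$ is therefore simple and analytic, and

$$
\Lambda(z)=\lim_{n\to\infty}\frac1n\ln\langle e^{zX_n}\rangle,\qquad\Lambda'(0)=\nu,\qquad\Lambda''(0)=\chi.\tag{3}
$$

By the Gärtner–Ellis theorem [20], $\mathrm{Prob}(X_n\approx n\tau x)\sim e^{-n\tau I(x)}$, where

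$$
\tau I(y/\tau)=\sup_z\{zy-\Lambda(z)\}.\tag{4}
$$

For currents with time-independent increments, the results of [8] are

$$
I(x)\le\frac{\sigma^*}{4\mathcal J^2}(x-\mathcal J)^2,\qquad
D\ge\frac{\mathcal J^2}{\tilde\sigma}\ge\frac{\mathcal J^2}{\sigma^*},\qquad
\tilde\sigma=\frac2\tau\int_0^\tau dt\sum_{i<j}\frac{\bar{\mathcal J}_{ij}^{\,2}}{T_{ij}}.\tag{5}
$$

The bar denotes a time average, and $\sigma^*$ is Eq. (2) with the prefactor $\mathcal J_{ij}$ replaced by $\bar{\mathcal J}_{ij}^{\,2}/\mathcal J_{ij}$.

The bound of [9], in the stronger form derived in [10], holds for any constant probability vector $c$ and reads

$$
D\ge\frac{\mathcal J^2}{C(c)},\qquad C(c)=\frac2\tau\int_0^\tau dt\sum_{i<j}\frac{(c_iw_{ij}-c_jw_{ji})^2}{T_{ij}}.\tag{6}
$$

The bound of [12] is

$$
D\ge(\partial_\tau\nu)^2/\sigma,\tag{7}
$$

where the derivative refers to stretching the protocol in time.

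### 2.3. Farey fractions

Two reduced fractions $p/q<p'/q'$ are *neighbours of order $n$* if they are consecutive among the rationals with denominator at most $n$. Equivalently, $q,q'\le n<q+q'$ and $p'q-pq'=1$.

Let $\mathcal F$ be the set of rationals with denominator at most $\Omega-1$. For $y$ between consecutive elements $p/q<p'/q'$ of $\mathcal F$, define

$$
a=qy-p,\qquad b=p'-q'y,\qquad\text{so that}\quad q'a+qb=1.\tag{8}
$$

The two fractions are given the multiplicities

$$
m=\left\lfloor\frac{\Omega-1}{q}\right\rfloor,\qquad m'=\left\lfloor\frac{\Omega-1}{q'}\right\rfloor,\tag{9}
$$

with one exception: *the fraction $0/1$ has multiplicity $\Omega$*. Since $q+q'\ge\Omega$, at least one of $m,m'$ equals 1. We set

$$
V_\Omega(y)=ab\left(\frac a{m'}+\frac bm\right).\tag{10}
$$

This function is even, continuous and piecewise cubic. It vanishes on $\mathcal F$ and is positive elsewhere.

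### 2.4. Ring pumps

A *ring pump* has sites $0,\dots,\Omega-1$ arranged on a ring. At each time one link is open, with positive rates in both directions, and the others are blocked. The instantaneous rates thus obey detailed balance. The current is the net number of jumps from $\Omega-1$ to $0$. For $\Omega=2$ the two links are distinct channels.

## 3. Main results

### 3.1. Global bound

Every process of Sec. 2.1 satisfies

$$
\Lambda''(z)\ge V_\Omega\big(\Lambda'(z)\big)\qquad\text{for all real }z.\tag{11}
$$

To integrate this inequality, suppose that $\nu$ lies strictly between consecutive elements $p/q<p'/q'$ of $\mathcal F$. Put $A(y)=ma$, $B(y)=m'b$ and $\theta=A(\nu)/[A(\nu)+B(\nu)]$. Then, for $p/q\le y\le p'/q'$,

$$
\tau I(y/\tau)\le\Phi(y)\equiv A\ln\frac{A}{(A+B)\theta}+B\ln\frac{B}{(A+B)(1-\theta)}.\tag{12}
$$

Equivalently, $\Lambda(z)\ge\Lambda_*(z)$ for all real $z$, where $\Lambda_*(z)$ is the unique real solution of

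$$
(1-\theta)\,e^{(pz-q\Lambda_*)/m'}+\theta\,e^{(p'z-q'\Lambda_*)/m}=1.\tag{13}
$$

The process enters these bounds only through $\Omega$ and $\nu$.

### 3.2. Trade-off between speed and precision

At $z=0$, Eq. (11) becomes

$$
2D\tau\ge V_\Omega(\mathcal J\tau).\tag{14}
$$

For $0<|\nu|\le1/(\Omega-1)$ this is a bound on the Fano factor,

$$
\frac{2D}{|\mathcal J|}\ge\frac{(1+|\nu|)\,[1-(\Omega-1)|\nu|]}{\Omega}.\tag{15}
$$

Constant rates are periodic with any period, so the limit $\tau\to0$ recovers the stationary bound $1/\Omega$.

The size of $V_\Omega$ is set by the distance $d$ from $y$ to $\mathcal F$. By Eq. (8), $1/(ab)=q/a+q'/b$ is the sum of the inverse distances to the two neighbours, so $d/2\le ab\le d$. Moreover, $a/m'+b/m$ is a weighted mean of $1/(m'q')$ and $1/(mq)$, which both lie in $[1/\Omega,2/\Omega]$. Hence

$$
\frac d{2\Omega}\le V_\Omega(y)\le\frac{2d}\Omega,\qquad\text{and}\qquad
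\operatorname{dist}(\mathcal J\tau,\mathcal F)\le4\Omega D\tau.\tag{16}
$$

At any driving speed, a precise pump must therefore be close to transferring $p$ particles every $q<\Omega$ periods. For a badly approximable $\nu$, such as the golden mean, $d$ is of order $\Omega^{-2}$ and $V_\Omega$ is of order $\Omega^{-3}$.

Equation (14) also extends the inference of the number of states from fluctuations to periodic driving. For example, at $\nu=2/5$, Eq. (10) gives:

| $\Omega$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $V_\Omega(2/5)$ | $21/125$ | $14/375$ | $2/125$ | $3/250$ | $0$ |

A pump with this mean and a variance per period of $0.01$ has at least six states.

### 3.3. Optimality and the role of the entropy production

For every $\Omega\ge2$ and every $\nu\notin\mathcal F$, the following statements hold.

1. There is a sequence of ring pumps with $\Omega$ states and mean exactly $\nu$ for which $\Lambda\to\Lambda_*$, with all derivatives, at every real $z$. In particular $\chi\to V_\Omega(\nu)$.
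2. If $\operatorname{dist}(\nu,\mathbb Z)>1/(\Omega-1)$, the sequence can be chosen so that $\sigma\tau\to0$.
3. For the remaining values of $\nu$, the same function $\Lambda_*$ is approached with $\sigma\tau\to0$ on a ring with $\Omega+1$ states.

Thus $V_\Omega(\nu)$ and $\Lambda_*(z)$ are the exact infima of $\chi$ and $\Lambda(z)$ at given $\Omega$ and $\nu$. The range of $y$ in Eq. (12) cannot be enlarged, because the rate functions of these pumps tend to infinity outside it. In case 2 the infima do not change if an arbitrarily small positive limit is imposed on the entropy production.

### 3.4. Discussion of the bounds

Equation (5) is derived by holding the empirical density at its typical value and varying the currents. On a ring with a blocked link, the density determines the currents, so nothing can be varied. Equation (14) captures the fluctuations that remain.

As an example, take the three-state pump of [7,8] with a deterministic protocol, an infinite barrier and complete relaxation between the three steps. Let $\rho$ be the equilibrium probability of the site that the barrier passes next. The barrier makes one turn per period, and at each step the particle independently loses a turn with probability $\rho$. Hence $\nu=1-3\rho$ and $\chi=3\rho(1-\rho)$. Equation (5) gives only $\chi\ge0$. For $\rho\le1/6$, Eq. (14) gives $\chi\ge\frac32\rho(1-6\rho)$, which tends to half the true value as $\rho\to0$.

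The gain can be larger. For $\Omega\ge4$, Sec. 4.7 gives pumps for which $\chi/V_\Omega(\nu)$ is arbitrarily close to 1, while the lower bounds on $D$ in Eqs. (5), (6) and (7) are all arbitrarily small fractions of $D$.

Our bound is not the stronger one in every model. For constant rates near equilibrium, for instance, Eq. (5) is better. Where both apply, one has $\Lambda(z)\ge\max\{\Lambda_*(z),\ \nu z+\nu^2z^2/(\sigma^*\tau)\}$.

Some normalization of the increments is unavoidable, since rescaling the increments of a nearly noiseless pump produces any mean. On a unicyclic network, every current with time-independent increments equals a multiple of the winding number plus a bounded term. All such currents are covered by rescaling.

## 4. Proofs of the bounds

### 4.1. Reduction to elementary gates

A *gate* moves the system from a state $i$ to a state $j\ne i$ with probability $\theta$, in which case it adds an integer $k$ to the counter. It leaves all other states alone. In terms of the matrix units $E_{ij}$, its tilted matrix is

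$$
G(z)=1+\theta\,(e^{kz}E_{ij}-E_{ii}).\tag{17}
$$

We first approximate $M(z)$ by a product of gates, as in the embedding problem for Markov chains [21]. Divide the period into $n$ equal slices. For each slice and each triple $(i,j,k)$, take the gate whose probability is the integral of $w_{ij}(t)$ over the times in the slice with $\alpha_{ij}(t)=k$. The product of these gates and the exact propagator of the slice both equal $1+\int\mathcal L_t\,dt+O(n^{-2})$.

The full product therefore converges to $M(z)$, locally uniformly in complex $z$, and it is irreducible for real $z$ and large $n$. Since the Perron root is simple, it converges together with its derivatives. As $V_\Omega$ is continuous, it suffices to prove Eq. (11) for an irreducible product $M=G_1\cdots G_L$ of gates with parameters $(i_l,j_l,k_l,\theta_l)$.

Next we reduce to $z=0$ by a Doob transform [22]. Given a right eigenvector $h$ of $M(z)$ with eigenvalue $e^{\Lambda(z)}$, put

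$$
h_l=G_{l+1}(z)\cdots G_L(z)\,h,\qquad h_L=h,\qquad h_0=e^{\Lambda(z)}h.\tag{18}
$$

The vectors $h_{l-1}$ and $h_l$ can differ only in the component $i_l$.

For real $z=z_0$, take $h>0$ and set $H_l=\operatorname{diag}h_l$. Then $H_{l-1}^{-1}G_l(z_0+z)H_l$ is again a gate, with probability $\theta_le^{k_lz_0}h_l(j_l)/h_{l-1}(i_l)$. The product of the new gates is $e^{-\Lambda(z_0)}H_L^{-1}M(z_0+z)H_L$. Its mean and variance are $\Lambda'(z_0)$ and $\Lambda''(z_0)$.

It remains to prove $\chi\ge V_\Omega(\nu)$ for an irreducible product of gates. This is trivial if $\nu\in\mathcal F$. Otherwise we may assume $\nu>0$, and hence $p\ge0$, by changing the sign of all increments.

### 4.2. An auxiliary stochastic matrix

We include the phase of the protocol in the state, and let each counted jump set this phase back.

Choose an integer $K\ge\max_l|k_l|$ and an integer $N\ge(L+1)(K+1)$. Put $s_l=l(K+1)$ for $0\le l\le L$, and $s_{L+1}=N$. Define a Markov chain on the pairs $(i,s)$, with $s\in\{1,\dots,N\}$ read cyclically:

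- from $(i_l,s_l)$, where $1\le l\le L$, it moves to $(j_l,\,s_l+1-k_l)$ with probability $\theta_l$ and to $(i_l,\,s_l+1)$ otherwise;
- from any other $(i,s)$ it moves to $(i,s+1)$.

Its transition matrix $S_N$ is stochastic and has order exactly $N\Omega$.

*If $\zeta\in\mathbb C$ and $e^{N\zeta}$ is an eigenvalue of $M(-\zeta)$, then $e^\zeta$ is an eigenvalue of $S_N$.*

To prove this, form the vectors (18) from the corresponding eigenvector at $z=-\zeta$, and set

$$
f(i,s)=e^{s\zeta}h_l(i)\qquad\text{for }s_l<s\le s_{l+1}.
$$

At a deterministic step with $s<N$ we have $f(i,s+1)=e^\zeta f(i,s)$, because $h_{l-1}(i)=h_l(i)$ for $i\ne i_l$. At $s=N$ the same relation follows from $h_0=e^{N\zeta}h_L$.

At a gate, the phase $s_l+1-k_l$ lies in $(s_{l-1},s_{l+1}]$, and $h_{l-1}(j_l)=h_l(j_l)$. Hence

$$
(S_Nf)(i_l,s_l)=e^{(s_l+1)\zeta}\big[(1-\theta_l)h_l(i_l)+\theta_le^{-k_l\zeta}h_l(j_l)\big]=e^{(s_l+1)\zeta}h_{l-1}(i_l),
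$$

which equals $e^\zeta f(i_l,s_l)$. Thus $S_Nf=e^\zeta f$ with $f\ne0$.

We apply this to the small solution of $N\zeta=2\pi\mathrm i+\Lambda(-\zeta)$. By the implicit function theorem it exists for large $N$, and it is $O(1/N)$. Expanding $\Lambda$ gives $(N+\nu)\zeta=2\pi\mathrm i+\chi\zeta^2/2+O(\zeta^3)$. So $S_N$ has the eigenvalue $e^\zeta$ with

$$
\zeta=\mathrm i\epsilon-\frac{\chi}{4\pi}\epsilon^3+O(\epsilon^4),\qquad\epsilon=\frac{2\pi}{N+\nu}.\tag{19}
$$

To leading order, the mean fixes the argument of this eigenvalue and the variance fixes its distance from the unit circle.

### 4.3. Bound on the variance

We use the theorem of Karpelevič [23] in the form given by Ito [24]. See Theorems 1.1 and 1.2 of [25] for the statement and [26] for a recent proof.

*The set $\Theta_n$ of eigenvalues of stochastic matrices of order $n\ge4$ is a compact subset of the unit disc. Let $\varphi/2\pi$ lie strictly between two neighbours of order $n$, whose denominators, ordered by size, are $Q_1<Q_2$. Then the point $\xi\in\Theta_n$ with argument $\varphi$ and largest modulus satisfies, for some $\beta\in[0,1]$,*

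$$
\big(1-\beta\xi^{-Q_1}\big)^{\lfloor n/Q_1\rfloor}=(1-\beta)^{\lfloor n/Q_1\rfloor}\,\xi^{-Q_2}.\tag{20}
$$

Put $n=N\Omega$, $Q=Nq+p$ and $Q'=Nq'+p'$. For large $N$,

$$
\frac{q'}{Q'}<\frac qQ\ \text{ are neighbours of order }n,\qquad\lfloor n/Q\rfloor=m,\qquad\lfloor n/Q'\rfloor=m'.\tag{21}
$$

Indeed, $qQ'-q'Q=1$, and $Q,Q'\le n$ because $q,q'\le\Omega-1$. Also $Q+Q'>n$, because $q+q'\ge\Omega$ and $p'\ge1$. If $p>0$, the ratio $n/Q$ tends to $\Omega/q$ from below, so its integer part is eventually $\lfloor(\Omega-1)/q\rfloor$. The same applies to $n/Q'$. If $p=0$, then $n/Q=\Omega$, which is the exception to Eq. (9).

The number $1/(N+\nu)$ lies between the two fractions in Eq. (21), at a distance of order $N^{-2}$ from each. By Eq. (19), $\operatorname{Im}\zeta/2\pi$ also lies between them. Write the point of $\Theta_n$ with argument $\operatorname{Im}\zeta$ and largest modulus as

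$$
\xi=\exp\left(\mathrm i\operatorname{Im}\zeta-\frac{\hat\chi}{4\pi}\epsilon^3\right).
$$

Since $|e^\zeta|\le|\xi|\le1$, we have

$$
0\le\hat\chi\le\chi+O(\epsilon).\tag{22}
$$

With $a,b$ evaluated at $\nu$, we have $Q\epsilon=2\pi q-a\epsilon$ and $Q'\epsilon=2\pi q'+b\epsilon$. Therefore $\xi^{-Q}=e^u$ and $\xi^{-Q'}=e^{u'}$, where

$$
u=\mathrm ia\epsilon+\tfrac12q\hat\chi\epsilon^2+O(\epsilon^3),\qquad
u'=-\mathrm ib\epsilon+\tfrac12q'\hat\chi\epsilon^2+O(\epsilon^3).\tag{23}
$$

Suppose that $Q<Q'$, so that $m'=1$. Since $e^u\ne1$, Eq. (20) requires $\beta\ne1$. With $\kappa=\beta/(1-\beta)$ and $\omega=e^u-1$, it becomes $(1-\kappa\omega)^m=e^{u'}$. Taking moduli gives

$$
\kappa^2|\omega|^2-2\kappa\operatorname{Re}\omega=O(\epsilon^2).
$$

Here $|\omega|=a\epsilon+O(\epsilon^2)$ and $\operatorname{Re}\omega=O(\epsilon^2)$, so $\kappa$ stays bounded. Hence $1-\kappa\omega\to1$, and for large $N$ it must be the root $e^{u'/m}$.

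It follows that the ratio of $e^{u/m'}-1$ and $e^{u'/m}-1$ is real. If $Q'<Q$, the same argument with the roles exchanged gives the same conclusion. By Eq. (23),

$$
e^{u/m'}-1=\frac{\mathrm ia\epsilon}{m'}\left[1-\frac{\mathrm i\epsilon}2\left(\frac{q\hat\chi}a-\frac a{m'}\right)+O(\epsilon^2)\right],
$$

$$
e^{u'/m}-1=-\frac{\mathrm ib\epsilon}{m}\left[1+\frac{\mathrm i\epsilon}2\left(\frac{q'\hat\chi}b-\frac bm\right)+O(\epsilon^2)\right].
$$

Their ratio can be real only if

$$
\hat\chi\left(\frac qa+\frac{q'}b\right)=\frac a{m'}+\frac bm+O(\epsilon).
$$

By Eq. (8), this says $\hat\chi=V_\Omega(\nu)+O(\epsilon)$. Letting $N\to\infty$ in Eq. (22) gives $\chi\ge V_\Omega(\nu)$, which proves Eq. (11).

### 4.4. Bound on the rate function

The nondecreasing function $\Lambda'$ takes every value $y\in(p/q,p'/q')$. Otherwise it would stay between $\nu$ and $y$ on a half-line. There $\Lambda''$ is bounded below by a positive constant, by Eq. (11), which is impossible.

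On this interval the Legendre transform (4) therefore has second derivative $1/\Lambda''\le1/V_\Omega(y)$. The functions $A$ and $B$ are affine with $A'B-AB'=mm'$, so

$$
\Phi''=\frac{A'^2}A+\frac{B'^2}B-\frac{(A'+B')^2}{A+B}=\frac{(mm')^2}{AB(A+B)}=\frac1{V_\Omega}.
$$

Both sides of Eq. (12) and their first derivatives vanish at $y=\nu$. Integrating twice proves Eq. (12) in the open interval, and lower semicontinuity extends it to the endpoints.

Now let $\theta_z\in(0,1)$ be the second term in Eq. (13), and evaluate $a,b$ at $y=\Lambda_*'(z)$. One derivative of Eq. (13) gives $(1-\theta_z)a/m'=\theta_zb/m$. Together with Eq. (8), this implies $a,b>0$ and $\theta_z=A/(A+B)$. In particular $\Lambda_*'(0)=\nu$. A second derivative gives

$$
(qb+q'a)\,\Lambda_*''=\frac{a^2b}{m'}+\frac{ab^2}m.
$$

So $\Lambda_*$ saturates Eq. (11) for all $z$. Its Legendre transform is $\Phi$ on the closed interval and $+\infty$ outside. Equation (12) is therefore equivalent to $\Lambda\ge\Lambda_*$.

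### 4.5. Optimal pumps

The following construction is analogous to the stochastic matrices that realize the boundary of $\Theta_n$ [27]. Reflecting the ring if necessary, assume $mq\ge m'q'$. The mean may now have either sign, and the case $p'=0$ is excluded. Put $R=mq$ and $\Delta=mm'\le R$. Let $g_i(\theta)$ be the gate from site $i$ to site $i+1$.

**The case $p\ne0$.** Here $R\le\Omega-1$. Define the stroke $U(\Delta,\theta)$ as the sequence

$$
g_{\Delta-1}(\theta),\ g_{\Delta-2}(\theta),\dots,\ g_0(\theta),\qquad g_R(1),\ g_{R+1}(1),\dots,\ g_{\Omega-1}(1).
$$

After any stroke the particle is in $\{0,\dots,R-1\}$. Let $Y$ be its site plus $R$ times the count. If $Y\bmod R<\Delta$, the stroke performs one *trial*, which adds 1 to $Y$ with probability $\theta$. Otherwise it does nothing. The stroke $U(R,1)$ always adds 1, and its mirror image under $i\mapsto R-1-i$ subtracts 1.

One period consists of $U(\Delta,\theta)$, followed by $|mp|$ deterministic strokes that add $mp$ to $Y$. We follow the motion between trials, using $q'p+1=qp'$.

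*Suppose $m'=1$.* Addition of $mp$ has $m$ cycles of length $q$ modulo $R$. They are the residue classes modulo $m$, and each contains one trial site $j\in\{0,\dots,m-1\}$.

- A failure at $j$ leads back to $j$ after $q$ periods, with count $p$.
- A success at $j<m-1$ leads to a trial at $j+1$ after $q$ periods.
- A success at $m-1$ leads to a trial at $0$ after $q'-(m-1)q$ periods. This number lies in $\{1,\dots,q\}$, because $q'\le mq<q+q'$.

The $m$ successes together take $q'$ periods and change $Y$ by $m+q'mp=p'R$, so their total count is $p'$.

Let $h_j>0$ be the component of the Perron vector at the trial site $j$. Let $n_j$ and $k_j$ be the duration and count after a success there. With indices modulo $m$,

$$
\big[1-(1-\theta)e^{pz-q\Lambda}\big]h_j=\theta\,e^{k_jz-n_j\Lambda}\,h_{j+1}.\tag{24}
$$

Multiplying over $j$ and taking the positive $m$th root gives Eq. (13).

*Suppose $m=1$.* Addition of $p$ is a single cycle modulo $q$, and $q'$ steps along it lower the site by one. The trial sites are met in the order $m'-1,\dots,0$. Consecutive ones are at least $q'$ steps apart, because $m'q'\le q$.

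A success thus leads back to the same trial site after $q'$ periods, with count $p'$. The $m'$ failures together complete the cycle, in $q$ periods and with count $p$. Equation (24), with success and failure exchanged, again gives Eq. (13).

**The case $p=0$.** Now $m=\Omega$, $q=p'=m'=1$ and $q'=\Omega-1$. One period is $g_{\Omega-1}(\theta),\dots,g_0(\theta)$. Every trial is followed by another one period later, except that a success at $\Omega-1$ is followed by a trial in the same period. The $\Omega$ successes take $q'$ periods and have count 1, so Eq. (24) applies.

In all cases the block of $M(z)$ on the first $R$ sites is irreducible and the other columns vanish. Hence $e^{\Lambda_*(z)}$ is a simple eigenvalue and equals the spectral radius.

To realize a gate, open its link during a slot of length $\tau/L$, where $L$ is the number of gates. Use the forward rate $-(L/\tau)\ln(1-\theta)$ and the backward rate $\delta$, replacing a probability 1 by $1-\delta$. With one open link, the count in a slot is determined by the initial and final sites. As $\delta\to0$, the tilted propagator of the slot therefore tends to the gate, locally uniformly in $z$. Thus $\Lambda\to\Lambda_*$ with all derivatives.

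The convergence is uniform for $\theta$ in compact subsets of $(0,1)$. The mean is continuous in $\theta$, and its limit increases strictly with $\theta$. By the intermediate value theorem, a vanishing correction of $\theta$ makes the mean exactly $\nu$. This proves statement 1 of Sec. 3.3.

### 4.6. Vanishing entropy production

We now use an empty site as a buffer. This way of implementing stochastic maps without dissipation appears in [28].

Let the *reset* $r_i(\theta)$ take a particle on $\{i,i+1\}$ and place it on $i+1$ with probability $\theta$, and on $i$ otherwise. Deterministic gates are already resets. If a site $e\ge i+2$ is empty, then $g_i(\theta)$ has the same effect as

$$
r_{e-1}(1),\dots,r_{i+1}(1),\quad r_i(\theta),\quad r_{i+1}(0),\dots,r_{e-1}(0).\tag{25}
$$

The first group vacates site $i+1$. The last group moves everything back and leaves $e$ empty.

If $\operatorname{dist}(\nu,\mathbb Z)>1/(\Omega-1)$, then $q,q'\ge2$. This implies $\Delta<R$, so Eq. (25) applies to all trials with $e=R$.

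Otherwise we insert one more site, labelled $\Omega$, and use $e=\Omega$. For $p\ne0$ the strokes are then defined on the larger ring. For $p=0$ the first gate is replaced by $r_{\Omega-1}(\theta),r_\Omega(1)$. In every case we obtain a sequence of resets whose matrix has the same block on the first $R$ sites as before, and whose other columns vanish.

Replace the reset probabilities 0 and 1 by $\delta$ and $1-\delta$. The resulting sequence is irreducible, so its periodic distribution $\pi^l$ just before the $l$th reset is positive.

In the $l$th slot, open the link $(i,i+1)$ with forward rate $\Gamma\gamma(t)$ and backward rate $\Gamma[1-\gamma(t)]$. Here $\gamma$ varies linearly from $\pi^l_{i+1}/(\pi^l_i+\pi^l_{i+1})$ to the reset probability $\gamma_l$. The conditional probability $\eta$ of site $i+1$, given the pair, obeys $\dot\eta=\Gamma(\gamma-\eta)$. With $t$ measured from the start of the slot,

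$$
|\eta(t)-\gamma(t)|\le|\eta(0)-\gamma(0)|\,e^{-\Gamma t}+O(1/\Gamma).
$$

As $\Gamma\to\infty$, each propagator tends to its reset. Hence the periodic distribution at the start of the slot tends to $\pi^l$, and $\eta(0)-\gamma(0)\to0$.

Both $\eta$ and $\gamma$ stay in a compact subset of $(0,1)$. The entropy produced in the slot is therefore at most

$$
\Gamma\int(\gamma-\eta)\ln\frac{\gamma(1-\eta)}{\eta(1-\gamma)}\,dt
\le\mathrm{const}\cdot\Gamma\int(\gamma-\eta)^2dt
=O\big(|\eta(0)-\gamma(0)|^2+1/\Gamma\big)\to0.
$$

We let $\delta\to0$, choose $\Gamma$ large enough for each $\delta$, and correct $\theta$ as before. This proves statements 2 and 3.

### 4.7. Comparison with the known bounds

Take the resets of Sec. 4.6 with $q,q'\ge2$ and a small fixed $\delta$, but keep $\gamma=\gamma_l$ constant in each of the $L$ slots. As $\Gamma\to\infty$ the propagators again tend to the resets. The limit of $\chi/V_\Omega(\nu)$ is thus arbitrarily close to 1 for small $\delta$, and the limits of $\nu$ and $\chi$ are nonzero.

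Every link carries the mean current and is blocked for part of the period. So $\tilde\sigma$ and $\sigma^*$ are infinite, and Eq. (5) is void.

On the open link $T_{ij}\le\Gamma$, which gives

$$
C(c)\ge\frac{2\Gamma}L\sum_l\big[c_{i_l}\gamma_l-c_{i_l+1}(1-\gamma_l)\big]^2.
$$

A probability vector that made this sum vanish would be a periodic distribution without currents, contradicting $\nu\ne0$. By compactness the sum has a positive minimum. So the bound (6) tends to zero, uniformly in $c$.

Finally, the propagators depend on $\tau$ only through $e^{-\Gamma\tau/L}$, and $\nu$ is a smooth function of this number near zero. Hence $\partial_\tau\nu=O(\Gamma e^{-\Gamma\tau/L})$. The counted link contributes at least $2\mathcal J_{ij}^2/T_{ij}\ge2\mathcal J_{ij}^2/\Gamma$ to the integrand of Eq. (2), so $\sigma\ge2\mathcal J^2/\Gamma$ by Jensen's inequality. The bound (7) therefore also tends to zero.

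## 5. Conclusion

We have found the smallest fluctuations that an integer-valued current can have in a periodically driven system with a given number of states and a given average. The result covers the variance and the large deviations, and it contains no auxiliary rate. Precision is limited by how well the average current per period can be approximated by fractions with denominator below the number of states.

Away from the integers, dissipation does not help to reach this limit. Within $1/(\Omega-1)$ of an integer, we have shown only that its benefit is at most that of one additional state. The exact dependence on the entropy production in these intervals remains open.

## Appendix A. Stochastic protocol

Suppose that the protocol runs through its cycle of states at random times, as in [7,8], and observe the system whenever a cycle is completed. This gives an irreducible chain with $M_{ij}(z)=\sum_kP_{ij}(k)e^{kz}$, where $P_{ij}(k)$ is the probability of going from $i$ to $j$ with count $k$. This matrix is analytic near $z=0$, but it need not be a limit of products of gates.

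Let $\nu$ and $\chi$ be the mean and variance per completed cycle. Then

$$
\chi\ge\hat V_\Omega(\nu),\tag{A.1}
$$

where $\hat V_\Omega$ is given by Eq. (10) with neighbours of order $\Omega$, $m=\lfloor\Omega/q\rfloor$ and $m'=\lfloor\Omega/q'\rfloor$.

Clipping the counts at a large value changes $M$ arbitrarily little near $z=0$. We may therefore assume $|k|\le K$ and $0<\nu\le K-1$, with $\nu$ strictly between its neighbours.

For $N>K$, consider the chain on the pairs $(j,s)$ with $0\le s<N+K$. It moves from $(j,s)$ to $(j,s-1)$ if $s>0$, and from $(i,0)$ to $(j,N+k-1)$ with probability $P_{ij}(k)$. If $M(-\zeta)h=e^{N\zeta}h$, then $f(j,s)=e^{-s\zeta}h(j)$ is an eigenvector with eigenvalue $e^\zeta$. So Eq. (19) holds for a stochastic matrix of order $n=\Omega(N+K)$.

We have $Q\le q(N+K)\le n$, and likewise for $Q'$. For large $N$, also $Q+Q'\ge N(\Omega+1)>n$. The ratios $n/Q$ and $n/Q'$ are at least $\Omega/q$ and $\Omega/q'$ and converge to these values. Thus Eq. (21) holds with the new multiplicities, and the rest of Sec. 4.3 proves Eq. (A.1).

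This argument applies to any irreducible discrete-time chain with integer counts that have exponential moments. For $0<\nu<1/\Omega$ it gives $\chi\ge\nu(1/\Omega-\nu)$. For a counter that is reset after each tick, this special case is the bound of [16,18].
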